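\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title[A short proof of the tournament bipartition theorem]{A short proof of the bipartition theorem for highly connected tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, K\"uhn and Osthus proved that every strongly $10^9k^6\log(2k)$-connected tournament can be split into two parts so that both parts, and the bipartite digraph between them, are strongly $k$-connected. We give a short proof which needs only strong $10^7k$-connectivity. This bound is optimal up to the constant factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partitions which preserve connectivity}
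Hajnal~\cite{Haj} and Thomassen~\cite{Thom} showed that a graph of sufficiently high connectivity can be partitioned into two $k$-connected subgraphs. The corresponding statement for tournaments is due to K\"uhn, Osthus and Townsend~\cite{KOT}. Kim, K\"uhn and Osthus~\cite{KKO} then found that more is true in a tournament $T$. If $T$ is strongly $10^9k^6\log_2(2k)$-connected, the parts $V_1,V_2$ can be chosen so that the digraph $T[V_1,V_2]$ formed by the edges between them is strongly $k$-connected as well. They asked for the right order of magnitude of the connectivity. We give a short proof of their theorem which also answers this question.

\begin{theorem}\label{main}
Let $k\in\mathbb N$. The vertex set of every strongly $10^7k$-connected tournament $T$ can be partitioned into sets $V_1$ and $V_2$ for which $T[V_1]$, $T[V_2]$ and $T[V_1,V_2]$ are all strongly $k$-connected.
\end{theorem}

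Since $10^7k\le 10^9k^6\log_2(2k)$, this contains the result of~\cite{KKO} for every $k$. A linear bound is necessary. Indeed, the conclusion forces all out-degrees to be at least $2k$, while the tournament on $\mathbb Z_{4k-1}$ in which $i$ sends edges to $i+1,\dots,i+2k-1$ is strongly $(2k-1)$-connected.

The best earlier bound we know of is $O(k^3\log (2k))$, due to Qi, Yan and Zhou~\cite{QYZ}. They refine the method of~\cite{KKO}, and their result also controls the sizes of the parts and covers other dense digraphs. When nothing is required of the edges between the parts, Gir\~ao and Letzter~\cite{GL} obtained a linear bound, for any number of parts.

\subsection{The method}
We take $3k$ disjoint paths from vertices of small out-degree to vertices of small in-degree. We put $k$ of them into $V_1$ and $k$ into $V_2$, and let the other $k$ alternate between the parts. All remaining vertices are distributed at random. The main new point is a count of edges (Claim~\ref{suffices}). It shows that once neighbourhoods are split almost evenly, the first vertex of a path can be reached from everywhere simply because its out-degree is small. As a result we need none of the dominating sets, safe vertices and parity adjustments of~\cite{KKO,QYZ}, and no theorem on linkedness.

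Several ingredients come from earlier work. The monochromatic and alternating paths are from~\cite{KKO}, and the use of vertices of extreme degree goes back to~\cite{KLOP,KOT}. Shortcut arguments like that in Claim~\ref{paths} appear in~\cite{CTt,KKO}, and ours is closest to the one in~\cite{GL}. Gir\~ao and Letzter also find surplus paths by Menger's theorem, discard most of them and assign other vertices at random; here the discarding is done by Lemma~\ref{spare}. The random splitting of neighbourhoods in Claim~\ref{colour} follows Alon, Bang-Jensen and Bessy~\cite{ABB} and Yang, Bai, Wang and Wu~\cite{YBWW}.

\section{Notation and tools}

Paths are directed, and disjoint means vertex-disjoint. A digraph $D$ is \emph{strongly $k$-connected} if it has more than $k$ vertices and, whenever $F\subseteq V(D)$ and $|F|<k$, every vertex of $D-F$ can reach every other by a path in $D-F$. For a vertex $v$ of a tournament, $N^+(v)$ is its out-neighbourhood and $d^+(v):=|N^+(v)|$. For a vertex set $A$ we put $N^+_A(v):=N^+(v)\cap A$ and $d^+_A(v):=|N^+_A(v)|$. In-neighbourhoods are written with a minus sign, and $[m]:=\{1,\dots,m\}$.

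In a strongly $m$-connected digraph all in- and out-degrees are at least $m$. By Menger's theorem, for any two disjoint sets $Y,X$ of $m$ vertices each, such a digraph contains $m$ disjoint paths from $Y$ to $X$.

We call a $2$-coloured set \emph{balanced} if each colour appears on at least $45\%$ (and so on at most $55\%$) of its elements. By Hoeffding's inequality~\cite{Hoe}, if a set of size $c$ is $2$-coloured uniformly at random, then
\begin{equation}\label{hoeffding}
\mathbb P(\text{the set is not balanced})\le 2e^{-2(c/20)^2/c}=2e^{-c/200}.
\end{equation}

The following fact is standard.

\begin{proposition}\label{degrees}
Let $A$ be a nonempty set of vertices in a tournament and let $c\in\mathbb N$. Then
\begin{itemize}
\item[(i)] some $v\in A$ satisfies $d_A^+(v)\ge\lfloor |A|/2\rfloor$,
\item[(ii)] fewer than $2c$ vertices $v\in A$ satisfy $d_A^+(v)<c$.
\end{itemize}
\end{proposition}

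\begin{proof}
The average of $d_A^+(v)$ over $A$ is $(|A|-1)/2$, which gives (i). By (i), any $2c$ vertices of $A$ include one with $c$ out-neighbours among them, which gives (ii).
\end{proof}

The next lemma lets us choose paths which do not use up the neighbourhood of any vertex. Its last step is a standard rounding argument in the style of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{spare}
Let $\ell\in\mathbb N$, let $T$ be a tournament in which all in- and out-degrees are at least $2\ell$, and let $Q_1,\dots,Q_{18\ell}$ be disjoint nonempty sets of vertices. Then there is a union $W_0$ of $\ell$ of these sets such that every vertex of $T$ has at least $\ell$ out-neighbours and at least $\ell$ in-neighbours outside $W_0$.
\end{lemma}

\begin{proof}
Extend $Q_1,\dots,Q_{18\ell}$ to a partition of $V(T)$ by adding singletons. Let $A^+$ be the set of vertices $v$ for which $N^+(v)$ meets fewer than $2\ell$ parts, and define $A^-$ likewise for $N^-(v)$. Choose one vertex of $A^+$ from each part which meets $A^+$. Each chosen vertex has fewer than $2\ell$ chosen out-neighbours, so $A^+$ meets fewer than $4\ell$ parts by Proposition~\ref{degrees}(ii). The same holds for $A^-$. Hence the set $J$ of all $i$ for which $Q_i$ avoids $A^+\cup A^-$ has size at least $10\ell$.

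Let $W_0$ be the union of any $\ell$ sets $Q_i$ with $i\in J$. If $v\notin A^+$, then $N^+(v)$ meets at least $\ell$ parts outside $W_0$. If $v$ has $\ell$ out-neighbours in $A^+$, then these lie outside $W_0$. By Proposition~\ref{degrees}(ii), fewer than $2\ell$ vertices $v$ fall into neither case. Treating in-neighbourhoods in the same way, we are left with a family $\mathcal N$ of at most $4\ell$ neighbourhoods, which does not depend on the choice of $W_0$. It suffices to choose $W_0$ so that it contains at most half of each $N\in\mathcal N$.

To do so, maximise $\sum_{i\in J}t_i$ over the polytope of all $t\in[0,1]^J$ with
\[
\sum_{i\in J}t_i|N\cap Q_i|\le |N|/2\qquad\text{for all }N\in\mathcal N.
\]
The point $(1/2,\dots,1/2)$ is feasible, so the maximum is at least $5\ell$. It is attained at an extreme point $t$. At least $|J|$ constraints are tight there, so all but at most $|\mathcal N|\le4\ell$ coordinates of $t$ are $0$ or $1$. Thus $t_i=1$ for at least $\ell$ indices $i$, and we take $\ell$ of the corresponding sets $Q_i$.
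\end{proof}

\section{Proof of Theorem~\ref{main}}

Put $\ell:=5000k$ and list the vertices of $T$ in order of non-decreasing out-degree. Let $Y$ consist of the first $18\ell$ vertices and $X$ of the last $18\ell$. These sets are disjoint, and $X$ consists of vertices of smallest in-degree. Let $d$ be the largest out-degree of a vertex in $Y$. Then every vertex outside $Y$ has out-degree at least $d$, and
\begin{equation}\label{sizes}
|Y|+16k\le 10^5k\le 0.01d.
\end{equation}

A \emph{path system} is a family of $3k$ disjoint paths $P_1,\dots,P_{3k}$ from $Y$ to $X$. Given a path system, we write $W$ for its vertex set and put $U:=V(T)\setminus W$. We let $S$ consist of the first five vertices of each $P_i$ (all of its vertices if it has fewer), so $|S|\le 15k$.

Reversing all edges of $T$ exchanges the roles of $X$ and $Y$ and turns path systems into path systems. The \emph{dual} of a statement is the same statement for the reversed tournament. So the dual refers to in-neighbours, with $d$ replaced by the largest in-degree in $X$ and $S$ by the set of the last five vertices of each $P_i$.

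Our first claim reduces the theorem to conditions on degrees.

\begin{claim}\label{suffices}
Suppose that there are a path system and a colouring of $U$ with colours $1$ and $2$ which satisfy the following conditions and their duals:
\begin{itemize}
\item[(C1)] $d^+_U(u)\ge\min\{d^+(u),d\}-15k$ for every $u\in U$,
\item[(C2)] $N^+_U(v)$ is balanced for every $v\in U\cup S$,
\item[(C3)] every vertex of $T$ has at least $k$ out-neighbours of each colour in $U$.
\end{itemize}
Then $T$ has a partition as in Theorem~\ref{main}.
\end{claim}

\begin{proof}
Give colour $1$ to the vertices of $P_1,\dots,P_k$ and colour $2$ to those of $P_{k+1},\dots,P_{2k}$, and let the colours alternate along each remaining path. Let $V_1,V_2$ be the resulting colour classes of $V(T)$, and let $D$ be one of $T[V_1]$, $T[V_2]$ and $T[V_1,V_2]$. Then $D$ contains $k$ of the paths, and it has more than $k$ vertices by (C3). Fix $F\subseteq V(D)$ with $|F|<k$. Some $P_i$ lies in $D-F$; let $y$ be its first vertex. We will show that every vertex of $D-F$ can reach $y$ in $D-F$. By duality, every vertex of $D-F$ can then be reached from the last vertex of $P_i$, and the claim follows.

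So let $R$ be the set of vertices which can be reached in $D-F$ from a given vertex, and suppose that $y\notin R$. Let $\alpha$ be the colour of $y$, and let $\beta$ be the colour of its neighbours in $D$. Thus $\alpha=\beta$ unless $D=T[V_1,V_2]$, and the edges of $D$ are precisely the edges of $T$ with one end in $V_\alpha$ and the other in $V_\beta$. Put
\[
A:=(R\cap U\cap V_\alpha)\setminus Y\qquad\text{and}\qquad B:=(R\cap U\cap V_\beta)\setminus Y.
\]
(The argument allows $A=B$.) No edge of $D-F$ leaves $R$, so $B\subseteq N_U^+(y)$. Since $y\in S\cap Y$, (C2) gives $|B|\le 0.55d$.

If $u\in R\cap U$ has colour $\alpha$, then all its out-neighbours in $(U\cap V_\beta)\setminus(Y\cup F)$ lie in $B$. So by (C2),
\begin{equation}\label{expand}
d^+_B(u)\ge 0.45\,d_U^+(u)-|Y|-k.
\end{equation}
If $u\in R\cap U$ has colour $\beta$, the same bound holds for $d_A^+(u)$. This bound is positive, as $d_U^+(u)\ge 10^7k-15k$ by (C1). Since $R\cap U\ne\emptyset$ by (C3), one of $A,B$ is nonempty, and hence so is the other. Every $u\in A\cup B$ lies outside $Y$, so $d_U^+(u)\ge d-15k$ by (C1). By \eqref{sizes} and \eqref{expand}, each vertex of $A$ therefore has at least $0.44d$ out-neighbours in $B$, and vice versa. In particular, $|B|\ge0.44d$.

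As $|B|\le0.55d$, each vertex of $A$ has at most $0.11d$ in-neighbours in $B$. Counting the edges from $B$ to $A$ gives $0.44d|B|\le0.11d|A|$, that is, $|A|\ge4|B|$. By Proposition~\ref{degrees}(i), some $u\in A$ has at least $2|B|$ out-neighbours in $A$. These all have the same colour, so (C2) yields $d_U^+(u)\ge 2|B|/0.55\ge 3|B|$. Now \eqref{sizes} and \eqref{expand} give
\[
|B|\ge d_B^+(u)\ge1.35|B|-0.01d,
\]
which contradicts $|B|\ge0.44d$.
\end{proof}

Next we choose the paths.

\begin{claim}\label{paths}
There is a path system which satisfies {\rm (C1)}, the following two conditions, and the duals of all three:
\begin{itemize}
\item[(P1)] $d_U^+(v)\ge4000k$ for every $v\in V(T)$,
\item[(P2)] there is $z\in U$ such that $N_U^+(z)\subseteq N_U^+(v)$ for every $v\in W\setminus S$.
\end{itemize}
\end{claim}

\begin{proof}
By Menger's theorem there are $18\ell$ disjoint paths from $Y$ to $X$. As $|Y|=18\ell$, each of them contains exactly one vertex of $Y$. Apply Lemma~\ref{spare} to their vertex sets to obtain $W_0$. Call a path \emph{admissible} if each of its vertices outside $W_0$ is among its first four or its last four vertices. Since $W_0$ contains $\ell\ge3k$ of our paths, there is a path system consisting of admissible paths. Choose one with $|W|$ minimal. This choice is symmetric under reversing all edges, so the duals need no separate proof.

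We have $|W\setminus W_0|\le24k$. So every vertex has at least $\ell-24k\ge4000k$ out-neighbours in $U$, which is (P1). Also $|Y\cap W|\le\ell+24k<|Y|$, so $Y\cap U\neq\emptyset$. Let $U_j$ be the set of vertices which can be reached from $Y\cap U$ by a path in $T[U]$ with at most $j$ edges. Then
\begin{equation}\label{shortcut}
\text{there is no edge from $U_3$ to $W\setminus S$.}
\end{equation}
Indeed, suppose that $u\in U_3$ sends an edge to $p\in V(P_i)\setminus S$. At least five vertices precede $p$ on $P_i$. Replace them by a path in $T[U]$ from $Y\cap U$ to $u$ with at most four vertices. The new path is shorter than $P_i$ and avoids the other paths. It is admissible, since the new vertices are among its first four and any retained vertex outside $W_0$ is among its last four. This contradicts the minimality of $|W|$.

By \eqref{shortcut}, every $u\in U_3$ satisfies $d_U^+(u)\ge d^+(u)-15k$, so (C1) holds for these vertices. In particular, a vertex of $Y\cap U$ has more than $|Y|$ out-neighbours in $U$, so we can pick $z\in U_1\setminus Y$. Then $N_U^+(z)\subseteq U_2$ and $d_U^+(z)\ge d-15k$.

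Now let $v\notin U_3\cup S$. Then $v$ receives no edge from $U_2$: this follows from the definition of $U_3$ if $v\in U$, and from \eqref{shortcut} if $v\in W$. Since $T$ is a tournament, $N_U^+(z)\subseteq U_2\subseteq N_U^+(v)$. This proves (P2), as well as (C1) for the vertices of $U\setminus U_3$.
\end{proof}

Fix a path system as in Claim~\ref{paths}. It remains to colour $U$.

\begin{claim}\label{colour}
Some colouring of $U$ satisfies {\rm (C2)}, {\rm (C3)} and their duals.
\end{claim}

\begin{proof}
Colour $U$ uniformly at random. By (P1), each set $N_U^+(v)$ has size at least $4000k$. For each $c\ge4000k$, Proposition~\ref{degrees}(ii) shows that at most $2c+1+|S|\le3c$ vertices $v\in U\cup S$ have $d_U^+(v)=c$. The dual statements hold too. So by \eqref{hoeffding}, the probability that (C2) or its dual fails is at most
\[
2\sum_{c\ge4000}3c\cdot2e^{-c/200}\le\int_{3999}^{\infty}12xe^{-x/200}\,dx=2400\cdot4199\,e^{-19.995}<0.03.
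\]
Take a colouring for which both hold. Then every set $N_U^+(v)$ has a balanced subset of size at least $4000k$, namely itself if $v\in U\cup S$, and the set $N_U^+(z)$ from (P2) otherwise. This gives (C3), and its dual follows in the same way.
\end{proof}

Claims~\ref{paths} and~\ref{colour} supply the hypotheses of Claim~\ref{suffices}, and Theorem~\ref{main} follows. \qed

\end{document}
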